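# Fooling automata in parallel: a short self-contained proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giliberti and Harris gave a deterministic parallel algorithm that fools a weighted automaton with a distribution of size $\tilde O(\varepsilon^{-2})$. Their proof relies on the work-efficient lattice approximation theorem of Ghaffari and Grunau. We prove their theorem from scratch, with the same error, support size and processor bounds. The proof consists of a greedy sign-balancing lemma, a bisection step and one recurrence. It uses no outside result from derandomization or discrepancy theory.

## 1. The theorem and its background

Let $R_0,\dots,R_{n-1}$ be independent random letters, where $R_t$ has a given distribution $\Omega_t$ on an alphabet of size at most $\sigma$. An automaton has state sets $S_0,\dots,S_n$, each of size at most $\eta$. In state $s\in S_t$ it reads a letter $r$ and moves to a state $sr\in S_{t+1}$. A *word on $[a,b)$* is a sequence $w$ of letters for the times $a,\dots,b-1$. Reading it takes $s\in S_a$ to $sw\in S_b$.

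Given weights $W:S_n\to\mathbb R$, define the *value* of $s\in S_t$ and, for $t<n$, its *confusion*:
$$
V_t(s)=\mathbb E\,W(sR_t\cdots R_{n-1}),
$$
$$
\mathfrak C(s)=\max_{r,r'}\ \mathbb E\,\bigl|W(srR_{t+1}\cdots R_{n-1})-W(sr'R_{t+1}\cdots R_{n-1})\bigr|.
$$
For $s_0\in S_0$, let $\gamma_t(s_0)$ be the largest confusion of a state in $S_t$ reachable from $s_0$. The *total variability* is
$$
\mathfrak V(s_0)=\sum_{t=0}^{n-1}\gamma_t(s_0).
$$
This is the indexing used in the proof of Theorem 5.3 of [GH]. The displayed definition in that paper is off by one.

**Theorem** ([GH, Theorem 2.2], with the explicit size bound of their Theorem 5.1). *Given the automaton, the distributions $\Omega_t$, the values $V_t(s)$ and $\varepsilon\in(0,\frac12)$, one can deterministically compute words $z_1,\dots,z_m$ on $[0,n)$, with $m=O(\varepsilon^{-2}\log^5(n\eta\sigma/\varepsilon))$, such that*
$$
\Bigl|\frac1m\sum_{i=1}^m W(s_0z_i)-V_0(s_0)\Bigr|\le\varepsilon\,\mathfrak V(s_0)\qquad\text{for every }s_0\in S_0 .
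$$
*The algorithm uses polylogarithmic time and $\tilde O(n\eta/\varepsilon^2+n\eta\sigma)$ processors.*

As in [GH], the cost of computing the $V_t$ is counted separately (see Section 5), and $\tilde O$ hides polylogarithmic factors. The model is a PRAM in which an arithmetic operation, a comparison or a transition has unit cost. All our procedures take polylogarithmic time, so we bound the number of processors by bounding the total work.

### Previous results

Derandomization by fooling automata was developed by Nisan [N], Mahajan, Ramos and Subrahmanyam [MRS], Sivakumar [Si] and Harris [H]. For $\ell$ tests on $n$ bits with $\eta$ states each, the algorithm of [H] needs roughly $n^3\ell^2\eta^4\varepsilon^{-2}$ processors, as reported in [GH].

The theorem above is the best result of this kind that I know, and the proof in [GH] is the only one I know. I have not been able to search the later literature. That proof builds a data structure for implicit product distributions and sparsifies the products by repeated lattice approximation. The rounding is delegated to a main theorem of Ghaffari and Grunau [GG], whose work builds on that of Ghaffari, Grunau and Rozhoň [GGR].

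### What is new

1. **The lattice approximation theorem is eliminated.** We make every choice a fair coin flip, so it suffices to balance a dense matrix with signs. Lemma 1 does this with one potential function and one greedy rule. Its statement follows from [GG], up to a constant. Its short direct proof is the main contribution here.
2. **No product distribution is sparsified.** We keep the words for the first half of a time interval and choose one continuation for each. Prefix sums replace the product data structure. Every list we construct is uniform and has the same length, so no induction on sizes is needed.

Several ideas are borrowed. Recursion over time intervals appears in [INW, MRS, GH]. Measuring error through the $V_t$ comes from [BRRY, GH], and fixing samples one bit at a time comes from [GH]. The hyperbolic cosine potential is due to Spencer [Sp]. I recall the ideas of flipping whole signed groups and of working in batches from [GG]. To my knowledge, the all-scales potential and its interleaved schedule are new.

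## 2. Balancing vectors in parallel

**Lemma 1.** *Let $m$ be a power of two, let $v_1,\dots,v_m\in\mathbb R^\eta$, and put $L=\lceil2\ln(30m\eta)\rceil$. With $\tilde O(m\eta)$ work and polylogarithmic time, one can find signs $\xi_i\in\{-1,1\}$ such that*
$$
\Bigl|\sum_i\xi_iv_i(k)\Bigr|\le\sqrt{Lm}\,\max_i|v_i(k)|\qquad\text{for every coordinate }k.
$$

The idea is to merge signed blocks of vectors, choosing each relative sign greedily. Merges that are far apart barely interact, so they can be done simultaneously.

**Proof.** Rescale each nonzero coordinate so that $\max_i|v_i(k)|=1$. The *dyadic intervals* are $\{1,\dots,m\}$, its two halves, their halves, and so on. We maintain a partition of $\{1,\dots,m\}$ into dyadic intervals called *blocks*. Each block $B$ has a signed sum $u_B=\sum_{i\in B}\xi_iv_i$. Initially the blocks are singletons and all signs are $+1$.

To *merge* sibling blocks $B,B'$ with sign $\theta\in\{-1,1\}$, multiply all signs in $B'$ by $\theta$ and replace the two blocks by $P=B\cup B'$. Then $u_P=u_B+\theta u_{B'}$.

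*Schedule.* For $h=1,2,4,\dots,m/2$ in turn, number the sibling pairs of blocks of size $h$ from left to right. Merge them in $L^5$ rounds, taking one residue class modulo $L^5$ in each round. Since $\log_2m\le L$, a single block remains after at most $L^6$ rounds in total.

*Potential.* For each coordinate $k$ and each dyadic interval $I$ that is a union of current blocks, put
$$
\lambda_I=\sqrt{L/|I|},\qquad
\phi_{I,k}=\prod_{\text{blocks }B\subseteq I}\cosh\bigl(\lambda_Iu_B(k)\bigr),\qquad
\Phi=\sum_{I,k}\phi_{I,k}.
$$
Always $\Phi\ge1$. There are fewer than $2m$ dyadic intervals and $\cosh x\le e^{x^2/2}$, so initially
$$
\Phi\le2m\eta\,e^{L/2}\le e^L/15.
$$

We will show that a round starting with $\Phi\le e^L/2$ can be carried out so that $\Phi$ grows by a factor of at most $1+2L^{-6}$. Since $(1+2L^{-6})^{L^6}\le e^2<15/2$, induction then gives $\Phi\le e^L/2$ throughout.

Whenever $\Phi\le e^L/2$, the term with $I=B$ and the inequality $\cosh x\ge e^{|x|}/2$ give
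$$
|u_B(k)|\le\sqrt{L|B|}\qquad\text{for every current block }B. \tag{1}
$$
For the final block, this is the conclusion of the lemma.

*One round.* Call $P=B\cup B'$ *active* if it is formed in this round, and let $h=|B|=|B'|$. We use the identity
$$
\cosh(x+\theta y)=\cosh x\,\cosh y\,(1+\theta\tanh x\tanh y).
$$
It shows that forming $P$ with sign $\theta_P$ multiplies each $\phi_{I,k}$ with $I\supseteq P$ by the positive number $1+\theta_P\tau_{P,I,k}$, where
$$
\tau_{P,I,k}=\tanh(\lambda_Iu_B(k))\,\tanh(\lambda_Iu_{B'}(k)).
$$
The terms with $I=B$ or $I=B'$ disappear, and the other terms are unaffected. By (1) and $|\tanh x|\le|x|$, we have $|\tau_{P,I,k}|\le L^2h/|I|$.

We claim that, for any choice of signs,
$$
\prod_{\text{active }P\subseteq I}(1+\theta_P\tau_{P,I,k})
\ \le\ 1+L^{-6}+\sum_{\text{active }P\subseteq I}\theta_P\tau_{P,I,k}. \tag{2}
$$
This is clear if $I$ contains at most one active pair. Otherwise $I$ spans $q=|I|/(2h)>L^5$ consecutive pairs, of which at most $\lceil q/L^5\rceil\le|I|/(hL^5)$ are active. The sum $x$ on the right of (2) then satisfies $|x|\le L^{-3}$. The product is at most $e^x\le1+x+x^2$, which proves (2).

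Multiply (2) by $\phi_{I,k}$ and sum over $I$ and $k$. This gives
$$
\Phi_{\rm new}\le(1+L^{-6})\Phi+\sum_{\text{active }P}\theta_Pg_P,
\qquad\text{where}\quad g_P=\sum_{I\supseteq P}\sum_k\phi_{I,k}\,\tau_{P,I,k}.
$$
The numbers $g_P$ do not depend on the signs being chosen. In parallel, estimate each $g_P$ to within $L^{-6}/m$ and give $\theta_P$ the sign opposite to the estimate. Then $\sum_P\theta_Pg_P\le L^{-6}\le L^{-6}\Phi$, as required.

*Cost.* Each block lies in at most $1+\log_2m$ dyadic intervals. A round therefore evaluates sums and products with $\tilde O(m\eta)$ operands in total, which takes polylogarithmic time. All arguments of $\cosh$ and $\tanh$ lie in $[-L,L]$ by (1), and $m,\eta,\phi_{I,k}\le e^L$. So it suffices to evaluate each factor to $O(L)$ bits, which takes $\operatorname{poly}(L)$ arithmetic operations. There are at most $L^6$ rounds. ∎

## 3. Choosing one continuation for each word

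For a power of two $m$, with $L$ as in Lemma 1, put
$$
d=\lceil\log_2(m^2\sigma)\rceil,\qquad \delta=(d+1)\sqrt{L/m}.
$$
The *table* of a list of words on $[a,b)$ records $sw$ for every $s\in S_a$ and every listed word $w$.

**Lemma 2.** *Let $a\le b<c$, and let $x_1,\dots,x_m$ be words on $[a,b)$. Let $Y$ be a random word on $[b,c)$, given by a list of at most $\max(m,\sigma)$ words and their probabilities. Given the tables of both lists, one can select $y_1,\dots,y_m$ from the second list such that, for every $s\in S_a$,*
$$
\Bigl|\frac1m\sum_iV_c(sx_iy_i)-\frac1m\sum_i\mathbb E\,V_c(sx_iY)\Bigr|\le\delta\,\rho(s),
$$
*where $\rho(s)=\max_w|V_c(sw)-V_a(s)|$, the maximum being over words on $[a,c)$. This takes $\tilde O(\eta(m+\sigma))$ work and polylogarithmic time.*

**Proof.** Write $Y=y(U)$, where $U$ is uniform on $[0,1)$ and $y$ is a step function with one half-open step per listed word. Round the breakpoints of $y$ down to multiples of $2^{-d}$. This changes $y$ on a set of measure at most $m\sigma2^{-d}\le1/m$. It therefore changes each $\mathbb E\,V_c(sx_iY)$ by at most $2\rho(s)/m\le\rho(s)\sqrt{L/m}$. From now on $y$ is the rounded function.

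For $s'\in S_b$ and an interval $J\subseteq[0,1)$, let $A(s',J)$ be the average of $V_c(s'y(u))$ over $u\in J$. For each $s'$, compute the prefix sums of the integrals of this function over the steps of $y$. This takes $\tilde O(\eta(m+\sigma))$ work. Any $A(s',J)$ can then be found by two binary searches.

Give each index $i$ the interval $J_i=[0,1)$, and consider the averages
$$
\frac1m\sum_iA(sx_i,J_i),\qquad s\in S_a. \tag{3}
$$
Replacing $J_i$ by its right half $J_i^+$ or its left half $J_i^-$ changes $A(sx_i,J_i)$ by $+v_i(s)$ or $-v_i(s)$ respectively, where
$$
v_i(s)=\tfrac12\bigl(A(sx_i,J_i^+)-A(sx_i,J_i^-)\bigr),\qquad |v_i(s)|\le\rho(s).
$$
Apply Lemma 1 to the vectors $v_i$, padded with zeros if $|S_a|<\eta$. Its signs select a half of every $J_i$ so that (3) changes by at most $\rho(s)\sqrt{L/m}$ for every $s$. This takes $\tilde O(m\eta)$ work.

Halve the intervals in this way $d$ times. Then $y$ is constant on each $J_i$, and we let $y_i$ be its value there. Now (3) equals $\frac1m\sum_iV_c(sx_iy_i)$. The rounding and the $d$ halvings together contribute an error of at most $(d+1)\rho(s)\sqrt{L/m}=\delta\rho(s)$. ∎

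## 4. Proof of the theorem

Let $H=1+\lceil\log_2n\rceil$, and let $m$ be the least power of two with $\delta H\le\varepsilon$. This condition reads $m\ge\varepsilon^{-2}H^2(d+1)^2L$. Since $d$ and $L$ are $O(\log(2m\eta\sigma))$, we have $m=O(\varepsilon^{-2}\log^5(n\eta\sigma/\varepsilon))$.

**Algorithm.** We recursively construct a list $Z_{a,c}$ of $m$ words on $[a,c)$, together with its table.

- If $c=a+1$, apply Lemma 2 with $b=a$, with every $x_i$ empty, and with $Y=R_a$.
- Otherwise, let $b=\lfloor(a+c)/2\rfloor$ and construct $Z_{a,b}$ and $Z_{b,c}$ in parallel. Apply Lemma 2 with $(x_i)=Z_{a,b}$ and with $Y$ uniform on $Z_{b,c}$.

In both cases set $Z_{a,c}=(x_iy_i)_{i=1}^m$. Each entry $(sx_i)y_i$ of its table takes two lookups. The output is $Z_{0,n}$.

**Cost.** The recursion has $2n-1$ nodes on at most $H$ levels. Each node takes $\tilde O(\eta(m+\sigma))$ work, and copying words takes $O(nm)$ work per level. The total work is $\tilde O(n\eta/\varepsilon^2+n\eta\sigma)$, and the time is polylogarithmic.

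**Error.** Fix $s_0$, write $\gamma_t=\gamma_t(s_0)$, and consider only states reachable from $s_0$. For such a state $s\in S_t$ we have $V_t(s)=\mathbb E\,V_{t+1}(sR_t)$. So for every letter $r$,
$$
|V_{t+1}(sr)-V_t(s)|\le\max_{r'}|V_{t+1}(sr)-V_{t+1}(sr')|\le\mathfrak C(s)\le\gamma_t.
$$
By telescoping, the call to Lemma 2 at node $[a,c)$ has $\rho(s)\le\sum_{t=a}^{c-1}\gamma_t$ for every reachable $s\in S_a$. Define
$$
e_{a,c}=\max_{\text{reachable }s\in S_a}\Bigl|\frac1m\sum_{z\in Z_{a,c}}V_c(sz)-V_a(s)\Bigr|.
$$
At a leaf, Lemma 2 gives $e_{a,a+1}\le\delta\gamma_a$. At any other node, compare consecutive members of the sequence
$$
\frac1m\sum_iV_c(sx_iy_i),\qquad
\frac1m\sum_i\mathbb E\,V_c(sx_iY),\qquad
\frac1m\sum_iV_b(sx_i),\qquad
V_a(s).
$$
The first gap is bounded by Lemma 2. The second is at most $e_{b,c}$, because each $sx_i$ is reachable. The third is at most $e_{a,b}$. Hence
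$$
e_{a,c}\le e_{a,b}+e_{b,c}+\delta\sum_{t=a}^{c-1}\gamma_t. \tag{4}
$$
Each time $t$ lies in at most $H$ intervals of the recursion, so
$$
e_{0,n}\le\delta H\sum_{t=0}^{n-1}\gamma_t\le\varepsilon\,\mathfrak V(s_0).
$$
Since $V_n=W$ and the algorithm does not depend on $s_0$, the theorem follows. ∎

## 5. The other forms of the theorem in [GH]

**Approximate values** ([GH, Theorem 5.3]). Suppose we have only estimates $\hat V_t$ with $|\hat V_t-V_t|\le\beta$, and we run the algorithm on them. We may take $\hat V_n=W$. We may also take $\hat V_0=V_0$ in the analysis, because the algorithm never reads $\hat V_0$.

The proof of Lemma 2 works for arbitrary functions in place of the $V_t$. So the error analysis applies to $\hat V$ with two changes. Each $\gamma_t$ becomes $\gamma_t+2\beta$. Each leaf also has an extra error $|\mathbb E\,\hat V_{a+1}(sR_a)-\hat V_a(s)|\le2\beta$. The final error is at most
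$$
\varepsilon\bigl(\mathfrak V(s_0)+2\beta n\bigr)+2\beta n\le\varepsilon\,\mathfrak V(s_0)+3\beta n,
$$
which is the bound in [GH].

**Several tests, including the cost of the values** ([GH, Theorem 1.1 and Corollary 5.5]). Suppose test $j$ has at most $\eta_j$ states at each time, and let $M_t$ be its one-step transition matrices. Then $V_t=M_t\cdots M_{n-1}W$. A parallel prefix computation finds all these products with $O(n)$ matrix multiplications in $O(\log n)$ rounds.

Now apply the theorem to the disjoint union of the tests. Each test is fooled to within $\varepsilon$ times its own total variability. The number of processors is
$$
\tilde O\Bigl(n(\varepsilon^{-2}+\sigma)\sum_j\eta_j+n\sum_j\eta_j^\omega\Bigr),
$$
where $\omega$ is the exponent of parallel matrix multiplication. For $\ell$ tests on $n$ bits, each with $\eta$ states and total variability at most $\lambda$, we obtain error $\lambda\varepsilon$, size $\varepsilon^{-2}\operatorname{polylog}(n,\eta,\ell,1/\varepsilon)$, and $\tilde O(n\ell\eta\varepsilon^{-2}+n\ell\eta^\omega)$ processors.

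**The meaning of $\lambda$.** The informal Theorem 1.1 of [GH] calls $\lambda$ the "Lipschitz value". We have read it as a bound on total variability, such as the sum of the $n$ coordinatewise Lipschitz constants. This is what their precise theorem provides.

The statement would be false if $\lambda$ bounded only the effect of one coordinate. To see this, let $K$ count the ones among $n$ fair bits, and take the tests $\max\{0,\min\{K-a,b-K\}\}$ for integers $0\le a<b\le n$. Changing one bit changes each test by at most $1$. Under any distribution on $m=\operatorname{polylog}n$ words, $K$ misses some interval $(a,b)$ of length $\Omega(\sqrt n/m)$ within distance $\sqrt n$ of $n/2$. The corresponding test has mean $0$ under that distribution, while its true mean is $\Omega(\sqrt n/m^2)$.

## References

These are cited for credit and comparison. None is used in the proofs.

- [BRRY] M. Braverman, A. Rao, R. Raz, A. Yehudayoff. Pseudorandom generators for regular branching programs. *SIAM J. Comput.*, 2014.
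- [GG] M. Ghaffari, C. Grunau. Work-efficient parallel derandomization II: optimal concentrations via bootstrapping. *STOC*, 2024.
- [GGR] M. Ghaffari, C. Grunau, V. Rozhoň. Work-efficient parallel derandomization I: Chernoff-like concentrations via pairwise independence. *FOCS*, 2023.
- [GH] J. Giliberti, D. G. Harris. Improved parallel derandomization via finite automata with applications. arXiv, 2024; *ESA*, 2025. Theorem numbers refer to the extended version.
- [H] D. G. Harris. Deterministic parallel algorithms for bilinear objective functions. *Algorithmica*, 2019.
- [INW] R. Impagliazzo, N. Nisan, A. Wigderson. Pseudorandomness for network algorithms. *STOC*, 1994.
- [MRS] S. Mahajan, E. A. Ramos, K. V. Subrahmanyam. Solving some discrepancy problems in NC. *Algorithmica*, 2001.
- [N] N. Nisan. RL ⊆ SC. *STOC*, 1992.
- [Si] D. Sivakumar. Algorithmic derandomization via complexity theory. *STOC*, 2002.
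- [Sp] J. Spencer. Balancing games. *J. Combin. Theory Ser. B*, 1977.
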